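\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\uX}{\underline{X}}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Harvesting in stationary environments]{Optimal sustainable harvesting in arbitrary stationary environments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize the long-run harvesting yield of a population in a general stationary ergodic environment. The environment may have seasons, long memory and catastrophes, and the manager may have forecasts. No Markov or semimartingale property is assumed. With no concavity or unimodality condition on the growth law, we prove that a stationary strategy is optimal, almost surely and in mean, and that every almost surely optimal strategy keeps the population away from extinction. For concave growth laws it is optimal to push the population below a random threshold, which we identify through an undiscounted optimal stopping problem. Concavity is sharp: a density-regulated growth law has an optimal constant threshold in every L\'evy environment if and only if it is concave. The normalized finite horizon and discounted values converge to the optimal yield, which answers a question of Alvarez and Hening for this class of models. Finally, we treat structured populations under non-selective harvesting and compute the optimal yield of a logistic population under perfect forecasts.
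\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}

A harvested population has to be managed under conditions that change from year to year. Taking too much in a bad period depresses the stock for a long time, while taking too little in a good period wastes growth that is then lost to competition. The classical answer is threshold harvesting: remove everything above a critical level and nothing below it. Its optimality is known for independent disturbances in discrete time \cite{R79} and for white noise in continuous time \cite{AS98,LO97}. Real environments, however, have seasons, runs of good and bad years, regime shifts and catastrophes, and they can be partly forecast. These features change how one should harvest \cite{P90,CPS01}. We ask whether a best sustainable strategy still exists in such an environment, and whether it is still given by a threshold.

Our starting point is the work of Alvarez and Hening \cite{AH22}, which builds on \cite{HNUW19}. If $Z_T$ is the amount harvested by time $T$, they maximize
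$$
\liminf_{T\to\infty}\frac{\E Z_T}{T}
$$
for a one-dimensional diffusion with unimodal drift, and they show that a local time push at a constant threshold is optimal. They leave open the relation to the finite horizon problem and the extension to structured and interacting populations. Their result has been extended to general payoffs \cite{LLZ}, to model ambiguity \cite{CHS22} and to quotas \cite{EMS26}. These papers solve an ordinary differential equation, which ties them to white noise.

Less is known for other environments. Discounted harvesting with regime switching is studied in \cite{SSZ11}, and the combination of switching, seasons and random prices is treated numerically in \cite{HTU22}. The ergodic results closest to ours are \cite{DFT23} and \cite{CCF25}. The first solves a two-sided problem modulated by a finite Markov chain when the drift is strictly decreasing in the state, which excludes logistic growth. The second gives verification theorems for a state modulated by a diffusion and solves two planar examples. Existence of relaxed stationary controls for multidimensional diffusions is proved in \cite{CS24}. All of these results are Markovian.

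We allow the environment, and the information about it, to be stationary and ergodic but otherwise arbitrary, subject to regularity and moment conditions. The population has to be able to grow when rare and to have a unique unharvested steady state. Theorem \ref{t:main} shows that there is then a stationary optimal strategy, and that optimality forces persistence. Theorem \ref{t:threshold} solves the problem when the growth law is concave. Let $D_{t,\tau}(x)$ be the amount that one additional unit of biomass, added to a stock of size $x$ at time $t$, contributes to the unharvested stock at time $\tau$. The optimal threshold is
\begin{equation}\label{e:rule}
B_t=\inf\big\{x>0:\ \E[D_{t,\tau}(x)\mid\F_t]\le 1\text{ for all bounded stopping times }\tau\ge t\big\}.
\end{equation}
Thus a unit should be taken exactly when no rule for waiting makes it grow in expectation. Neither a discount rate nor the unknown optimal yield appears in \eqref{e:rule}. Theorem \ref{t:converse} shows that concavity is necessary for this picture. In particular, the sufficiency of unimodality in \cite{AH22} does not survive the introduction of jumps.

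The proofs use no Hamilton--Jacobi--Bellman equation. We cut the stock into layers and describe a strategy by the times at which the layers are taken. For finite horizons and discounting, this link with optimal stopping goes back to \cite{KS84}; see \cite{BaK97,BE04} and, for nonlinear dynamics, \cite{BK98}. The layers show that the yield is a modular function on a lattice of trajectories, so that arguments in the spirit of \cite{T78,DF20} apply. The decisive step is that the largest optimal periodic trajectory must be stationary. This idea is borrowed from Aubry--Mather theory (cf.\ \cite{CL01}). For concave models in discrete time, stationary optimal programs and turnpike theorems are classical \cite{AE87}.

Section \ref{s:model} contains the model and the results for general growth laws. Thresholds are studied in Section \ref{s:threshold}, and finite horizons and discounting in Section \ref{s:discount}. Section \ref{s:applications} gives three applications, and Section \ref{s:discussion} discusses what remains open.

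\section{Model and Results}\label{s:model}

Let $(\Omega,\F,\PP)$ be a complete probability space with a group $(\theta_s)_{s\in\R}$ of measure preserving transformations, which shift the environment in time. We assume ergodicity: an event which is invariant under each $\theta_s$ up to a null set has probability $0$ or $1$. The information of the manager is a complete right-continuous filtration $(\F_t)_{t\in\R}$ with $\theta_s^{-1}\F_t=\F_{t+s}$. A process $\zeta$ is \emph{stationary} if $\zeta_{t+s}=\zeta_t\circ\theta_s$ for all $t$, outside a null set that may depend on $s$.

The environment acts through a cumulative log-growth process $N$ and a growth law $g_t(x)=x\mu_t(x)$.

\begin{asp}\label{A:reg}
The process $(N_t)_{t\in\R}$ is c\`adl\`ag, $N_t\circ\theta_s=N_{t+s}-N_s$, and $N_t-N_s$ is $\F_t$-measurable for $s\le t$. It is quasi-left-continuous, that is, $N_{\tau_n}\to N_\tau$ almost surely if bounded stopping times $\tau_n$ increase to $\tau$. The field $g$ is stationary and progressively measurable, with $g_t\in C^1[0,\infty)$ and $g_t(0)=0$. With $\beta_t=\sup_{x\geq0}g_t'(x)$, we have for every $c>0$
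$$
\E\Big[\sup_{|t|\le1}|N_t|+\beta_0^++\sup_{x\le c}|g_0'(x)|\Big]<\infty .
$$
\end{asp}

An \emph{admissible harvesting strategy} from the stock $x>0$ is an adapted, nonnegative, nondecreasing, right-continuous process $Z$, with $Z_{0-}=0$, for which
\begin{equation}\label{e:model}
e^{-N_t}X_t=x+\int_0^te^{-N_u}g_u(X_u)\,du-\int_{[0,t]}e^{-N_u}\,dZ_u
\end{equation}
has a nonnegative solution $X$. If $W$ is a Brownian motion and $N_t=\sigma W_t-\sigma^2t/2$, this is the familiar equation $dX_t=X_t\mu_t(X_t)\,dt+\sigma X_t\,dW_t-dZ_t$. Other starting times and random initial stocks are treated in the same way.

Let $\ph_{s,t}(x)$ be the unharvested population at time $t$ when it equals $x$ at time $s\le t$. It is obtained from an ordinary differential equation for each $\omega$. We have $\ph_{t,u}\circ\ph_{s,t}=\ph_{s,u}$, $\ph_{s,t}(0)=0$, and
\begin{equation}\label{e:D}
D_{s,t}(x):=\ph_{s,t}'(x)=\exp\Big(N_t-N_s+\int_s^tg_u'(\ph_{s,u}(x))\,du\Big)>0 .
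\end{equation}
Write $\ph_{s,t}(\infty)=\sup_x\ph_{s,t}(x)$ and set
$$
\Kb=\ph_{-1,0}(\infty),\qquad \Gamma=\sup_{0\le t\le1}\exp\Big(N_t+\int_0^t\beta_u\,du\Big)\ge1,\qquad \Gamma_k=\Gamma\circ\theta_k .
$$

\begin{asp}\label{A:eco}~
\begin{itemize}
\item[(A1)] $\E[(1+\Kb)\Gamma]<\infty$.
\item[(A2)] The growth rate at low density $\lambda=\E N_1+\E\mu_0(0)$ is positive.
\item[(A3)] There is at most one strictly positive, adapted, stationary process $K$ with $K_t=\ph_{s,t}(K_s)$ for all $s\le t$.
\end{itemize}
\end{asp}

\begin{rmk}\label{r:check}
Suppose that $g_t'\le C$ and $\mu_t(x)\le C-ax^\gamma$ for constants $C,a,\gamma>0$. The linear differential inequality for $(e^{-N}X)^{-\gamma}$ shows that $\Kb$ is at most a constant times $\sup_{-1\le s\le0}e^{-N_s}$. Hence (A1) holds if $\E\exp(2\sup_{|t|\le1}|N_t|)<\infty$. By independence it also holds if $N$ is a L\'evy process with $\E e^{N_1}<\infty$.

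Condition (A3) holds if $\mu_t$ is strictly decreasing. Indeed, the minimum $K$ and the maximum $K'$ of two such processes are again such processes. The ratio $K'/K$ is stationary and nonincreasing, hence constant in time, and this forces $K=K'$. Proposition \ref{p:extinct} shows that (A2) is necessary for a positive yield in this case.
\end{rmk}

Both assumptions are in force unless stated otherwise. A \emph{path} is a nonnegative adapted c\`adl\`ag process $X$, defined on $\R$ or on an interval $[s,\infty)$, such that $X_u\le\ph_{t,u}(X_t)$ whenever $t\le u$. If it is defined at time $t-1$, then $X_t\le\Kb\circ\theta_t$. Its \emph{label} and its \emph{harvesting times}, based at time $s$, are
$$
Y_t=\ph_{s,t}^{-1}(X_t),\qquad \tau_y=\inf\{t\ge s:Y_t<y\},\quad y>0 .
$$
The label is nonincreasing and right-continuous. One should think of $\tau_y$ as the time at which layer $y$ of the initial stock, together with its descendants, is taken.

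\begin{lm}\label{l:layers}
Let $\xi\ge0$ be $\F_s$-measurable. The populations produced by admissible strategies from the stock $\xi$ at time $s$ are exactly the paths with $X_s\le\xi$. The harvest of such a path satisfies
\begin{equation}\label{e:layers}
Z^X[s,t]=\int_0^\xi D_{s,\tau_y}(y)\one_{\{\tau_y\le t\}}\,dy,\qquad
Z^X[s,t]+X_t=\int_0^\xi D_{s,\tau_y\wedge t}(y)\,dy .
\end{equation}
\end{lm}
\begin{proof}
Take $s=0$. If $X$ solves \eqref{e:model}, then $w_u=e^{-N_u}(X_u-\ph_{t,u}(X_t))$ satisfies $w_t=0$ and $dw_u\le c_u|w_u|\,du$ with $c$ locally integrable. Thus $w\le0$ and $X$ is a path.

Conversely, let $X$ be a path and put $\psi_t(y)=e^{-N_t}D_{0,t}(y)$. By \eqref{e:D},
$$
\psi_{t\wedge\tau_y}(y)=1+\int_0^{t\wedge\tau_y}g_u'(\ph_{0,u}(y))\psi_u(y)\,du .
$$
Integrate over $y\in(0,\xi)$. The set $\{y:\tau_y>u\}$ equals $(0,Y_u)$ up to an endpoint, so
$$
e^{-N_t}X_t+\int_0^\xi\psi_{\tau_y}(y)\one_{\{\tau_y\le t\}}\,dy=\xi+\int_0^te^{-N_u}g_u(X_u)\,du .
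$$
This is \eqref{e:model} with $Z$ given by the first formula in \eqref{e:layers}, and \eqref{e:model} determines $Z$ from $X$. The second formula follows from $X_t=\int_0^{Y_t}D_{0,t}(y)\,dy$.
\end{proof}

We also use the \emph{net production}
\begin{equation}\label{e:Pi}
\Pi^X(s,t]=Z^X(s,t]+X_t-X_s=\int_0^\infty\big(D_{s,\tau_y\wedge t}(y)-1\big)\,dy ,
\end{equation}
which is additive in the time interval. The integrand vanishes for $y>X_s$.

\begin{lm}\label{l:lattice}
Let $X$ and $X'$ be paths.
\begin{enumerate}[(a)]
\item $Z^X(k,k+1]\le X_k\Gamma_k$. If $X\ge R$ for an unharvested path $R$, then $Z^X(k,k+1]\le(X_k-R_k)\Gamma_k$.
\item $X\vee X'$ and $X\wedge X'$ are paths, and on every interval $(s,t]$
$$
Z^{X\vee X'}+Z^{X\wedge X'}=Z^X+Z^{X'} .
$$
\item Let $(X^n)$ be a monotone sequence of paths with $X^n_0\le\Kb$. The right-continuous regularization $X^\infty$ of its limit is a path, and $\E\Pi^{X^n}(0,T]\to\E\Pi^{X^\infty}(0,T]$ for each integer $T\geq1$.
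\end{enumerate}
\end{lm}
\begin{proof}
For (a), use labels based at $k$. We have $D_{k,t}\le\Gamma_k$ on $[k,k+1]$, and only the layers between $R_k$ and $X_k$ can be taken.

The flow is increasing, so $X\vee X'$ and $X\wedge X'$ are paths. Their harvesting times are $\tau_y\vee\tau_y'$ and $\tau_y\wedge\tau_y'$, which form the same unordered pair as $\tau_y$ and $\tau'_y$. Hence (b) follows from \eqref{e:layers}.

In (c) the labels converge monotonically to a nonincreasing adapted process, whose regularization is the label of a path. For each $\omega$ we have $\tau^n_y\to\tau^\infty_y$ at the continuity points of $y\mapsto\tau^\infty_y$, and so for almost every $y$. The convergence is monotone. By right-continuity or quasi-left-continuity, $D_{0,\tau^n_y\wedge1}(y)\to D_{0,\tau^\infty_y\wedge1}(y)$ for $dy\otimes\PP$-almost every $(y,\omega)$. The integrand in \eqref{e:Pi} is bounded by $\Gamma\one_{\{y\le\Kb\}}$. Dominated convergence proves the claim on $(0,1]$, and the same argument applies on each $(k,k+1]$.
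\end{proof}

For a stationary path put $\ell(X)=\E Z^X(0,1]\le\E[\Kb\Gamma]$. The ergodic theorem gives $Z^X(0,t]/t\to\ell(X)$ almost surely and in $L^1$. The candidate for the optimal yield is
$$
\ell^*=\sup\{\ell(X):X\text{ is a stationary path}\}.
$$
The next lemma shows that the supremum is attained and that no cycle of fixed length does better.

\begin{lm}\label{l:stationary}
There is a stationary path $X^*$ with $\ell(X^*)=\ell^*$. Moreover, for every integer $T\ge1$ and every path $X$ on $[0,\infty)$,
\begin{equation}\label{e:cycle}
X_T\ge X_0\circ\theta_T\quad\Longrightarrow\quad\E Z^X(0,T]\le T\ell^* .
\end{equation}
\end{lm}
\begin{proof}
Call a path on $\R$ periodic if $X_{t+T}=X_t\circ\theta_T$. For such a path let
$$
\ell(X)=\frac1T\E Z^X(0,T]=\frac1T\E\Pi^X(0,T].
$$
Let $\ell_T<\infty$ be the supremum over periodic paths, and let $d(X)=\ell_T-\ell(X)\ge0$. Lemma \ref{l:lattice}(b) gives $d(X\vee X')\le d(X)+d(X')$. Choose $X^n$ with $d(X^n)\le2^{-n}$. By Lemma \ref{l:lattice}(c), $d(\sup_{n\ge m}X^n)\le2^{1-m}$, and the regularized limit as $m\to\infty$ is a maximizer.

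For the same reason a countable supremum of maximizers is a maximizer. Hence some maximizer $X^*$ has the largest value of $\E\int_0^TX_t\,dt$. If $X$ is another maximizer, so is $X\vee X^*$, and therefore $X\le X^*$.

For $u\in\R$ the process $t\mapsto X^*_{t+u}\circ\theta_{-u}$ is a periodic path. Its yield is $\E Z^{X^*}(u,u+T]/T=\ell_T$, so it lies below $X^*$. Using both $u$ and $-u$ we see that it equals $X^*$. Thus $X^*$ is stationary and $\ell_T=\ell^*$.

Finally, if $X_T\ge X_0\circ\theta_T$, then $\tilde X_{kT+t}=X_t\circ\theta_{kT}$, for $k\in\mathbb Z$ and $0\le t<T$, defines a periodic path with $Z^{\tilde X}(0,T]\ge Z^X(0,T]$. This proves \eqref{e:cycle}.
\end{proof}

To apply \eqref{e:cycle} to an arbitrary strategy we protect a small reserve from which the population can recover. Let
$$
v_T=\sup\{\E Z^X(0,T]:X\text{ is a path with }X_0\le\Kb\}.
$$

\begin{lm}\label{l:reserve}
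For each small $\eps>0$ there is a stationary path $\uX$ with values in $(0,\eps]$. With $R_t=\ph_{0,t}(\uX_0)$ we have
\begin{equation}\label{e:eta}
\eta_k:=\E\big[(\ph_{0,k}(\infty)-R_k)\Gamma_k\big]\to0\quad\text{as }k\to\infty .
\end{equation}
Furthermore, $\ell^*>0$ and $v_T/T\to\ell^*$.
\end{lm}
\begin{proof}
Let $\underline\mu_t=\min_{x\le\eps}\mu_t(x)$ and $L_t=N_t+\int_0^t\underline\mu_u\,du$. For small $\eps$ we have $\E L_1>0$ by (A2), so $L_t\to-\infty$ as $t\to-\infty$. Then
$$
\uX_t=\eps\exp\Big(L_t-\sup_{s\le t}L_s\Big)
$$
is adapted and stationary, with values in $(0,\eps]$. Since $\mu_t(\uX_t)\ge\underline\mu_t$, it solves \eqref{e:model} with a nondecreasing $Z$.

As $s\downarrow-\infty$, $\ph_{s,t}(\uX_s)$ increases and $\ph_{s,t}(\infty)$ decreases. Both limits are processes as in (A3), so they are the same process $K$. Shifting by $\theta_{-k}$ and using (A1), we obtain \eqref{e:eta} by dominated convergence. If $\PP(K_0>\eps)>0$, then $\uX\ne K$. By (A3) the path $\uX$ is then harvested, and $\ell^*\ge\ell(\uX)>0$.

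Clearly $v_T\ge T\ell^*$. For the converse, let $X$ be a path with $X_0\le\Kb$ and put $X'=(X\vee\uX)\wedge R$. Since $R\ge\uX$, we have $X'_0=\uX_0$ and $X'_T\ge\uX_T$. Hence $\E Z^{X'}(0,T]\le T\ell^*$ by \eqref{e:cycle}. Two applications of Lemma \ref{l:lattice}(b), with $Z^R=0$, give
$$
Z^{X'}=Z^X+Z^{\uX}-Z^{X\wedge\uX}-Z^{X\vee R}.
$$
We bound the last two terms by Lemma \ref{l:lattice}(a) and obtain
$$
v_T\le T\ell^*+T\eps\,\E\Gamma+\E[\Kb\Gamma]+\sum_{k=1}^{T-1}\eta_k .
$$
Divide by $T$, let $T\to\infty$, and then let $\eps\downarrow0$.
\end{proof}

We can now prove the main result for general growth laws. A strategy is called \emph{optimal} if $Z_t/t\to\ell^*$ almost surely.

\begin{thm}\label{t:main}
Suppose Assumptions \ref{A:reg} and \ref{A:eco} hold and $x>0$. Let $X^*$ be any stationary path with $\ell(X^*)=\ell^*$.
\begin{enumerate}[(i)]
\item Every admissible strategy satisfies
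$$
\limsup_{t\to\infty}\frac{Z_t}{t}\le\ell^*\quad\text{almost surely},\qquad \limsup_{t\to\infty}\frac{\E Z_t}{t}\le\ell^* .
$$
The first bound holds for any random initial stock.
\item $X^*$ is strictly positive, and its label tends to $0$. The path $X^*_t\wedge\ph_{0,t}(x)$ coincides with $X^*$ after a finite time. Its harvest is optimal and satisfies $\E Z_t/t\to\ell^*$.
\item Every optimal strategy is sustainable: almost surely,
$$
\lim_{\delta\downarrow0}\ \limsup_{t\to\infty}\frac1t\int_0^t\one_{\{X_u<\delta\}}\,du=0 .
$$
\end{enumerate}
\end{thm}
\begin{proof}
We have $Z_1\le x\Gamma$ and $X_1\le\Kb\circ\theta_1$, so
\begin{equation}\label{e:upper}
\E Z_t\le x\,\E\Gamma+v_{\lceil t\rceil}.
\end{equation}
By Lemma \ref{l:reserve} this gives the bound in mean.

For the almost sure statements fix an integer $T$, and let $\mathcal I$ be the $\sigma$-field of $\theta_T$-invariant events. Put
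$$
V=\esssup_{X_0\le\Kb}\E\big[Z^X(0,T]\mid\F_0\big],\qquad H=\sum_{j<T}(\Kb\Gamma)\circ\theta_j,\qquad H_\eps=H\wedge\Big(\eps\prod_{j<T}\Gamma_j\Big),
$$
where $j\geq 0$ and $\eps\ge0$. Paths can be pasted along events in $\F_0$, so $\E V=v_T$.

Given any path, let $z_k=Z(kT,(k+1)T]$ and $I_k=\one_{\{X_{kT}<\eps\}}$ for $k\ge1$. Then
$$
z_k\le H\circ\theta_{kT},\qquad I_kz_k\le H_\eps\circ\theta_{kT},\qquad \E[z_k\mid\F_{kT}]\le V\circ\theta_{kT}.
$$
For $M>0$ the variables $\Delta_k=(1-I_k)(z_k\wedge M-\E[z_k\wedge M\mid\F_{kT}])$ are bounded martingale differences, so their averages tend to $0$. Also
$$
z_k+I_kV\circ\theta_{kT}\le\big(V+H_\eps+(H-M)^+\big)\circ\theta_{kT}+\Delta_k .
$$
Applying the ergodic theorem and letting $M\to\infty$ gives
\begin{equation}\label{e:block}
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\big(z_k+I_kV\circ\theta_{kT}\big)\le\E[V+H_\eps\mid\mathcal I].
\end{equation}
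With $\eps=0$ this says that $\limsup Z_t/t\le U_T:=\E[V\mid\mathcal I]/T$. Applied to $X^*$ it gives $U_T\ge\ell^*$. Since $\E U_T=v_T/T\to\ell^*$, we have $\inf_TU_T=\ell^*$ almost surely. This proves (i).

The state $0$ is absorbing and $Z^{X^*}(0,t]/t\to\ell^*>0$, so $X^*$ never vanishes. Let $A$ be the event that its label, based at $0$, stays above a small $\eps$. On $A$ we have $X^*\ge R$, with $R$ as in Lemma \ref{l:reserve}. Lemma \ref{l:lattice}(a) gives $\E[\one_AZ^{X^*}(1,n]]\le\sum_{k<n}\eta_k=o(n)$, and hence $\PP(A)=0$. Thus the label tends to $0$. Once it is below $x$, the path in (ii) equals $X^*$. Convergence in mean follows from Fatou's lemma and (i).

For (iii), let the strategy be optimal, so that the averages of $z_k$ tend to $T\ell^*$. We have $T\ell^*I_k\le I_kV\circ\theta_{kT}+(T\ell^*-V)^+\circ\theta_{kT}$. Therefore \eqref{e:block} yields
\begin{equation}\label{e:rare}
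\E\limsup_{n\to\infty}\frac1n\sum_{k=1}^nI_k\le\frac{v_T-T\ell^*+\E(T\ell^*-V)^++\E H_\eps}{T\ell^*}.
\end{equation}
Since $V\ge\E[Z^{X^*}(0,T]\mid\F_0]$, we have $\E(T\ell^*-V)^+\le\E|Z^{X^*}(0,T]-T\ell^*|=o(T)$.

Let $\Gamma'=\sup_{0\le t\le T}\exp(N_T-N_t+\int_t^T\beta_u\,du)$, which is finite. If $X_u<\delta$ for some $u\in[(k-1)T,kT]$, then either $I_k=1$ or $\Gamma'\circ\theta_{(k-1)T}>\eps/\delta$. So the expectation of the upper limit in (iii) is at most the right side of \eqref{e:rare} plus $\PP(\Gamma'>\eps/\delta)$. Let $\delta\downarrow0$, then $\eps\downarrow0$, and then $T\to\infty$.
\end{proof}

Under density regulation, the sign of $\lambda$ decides whether a sustained yield is possible at all.

\begin{prop}\label{p:extinct}
Suppose Assumption \ref{A:reg} and (A1) hold, $\mu_t$ is strictly decreasing, and $\lambda\le0$. Then $Z_t/t\to0$ almost surely and in mean for every admissible strategy.
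\end{prop}
\begin{proof}
The process $K_t=\lim_{s\to-\infty}\ph_{s,t}(\infty)$ is stationary and unharvested. By ergodicity it is either zero or strictly positive. In the second case divide $\log(K_t/K_0)=N_t+\int_0^t\mu_u(K_u)\,du$ by $t$ and let $t\to\infty$. This gives $0=\E N_1+\E\mu_0(K_0)<\lambda$, a contradiction. So $K=0$. For $k\ge m$ we have $Z(k,k+1]\le(\ph_{-m,0}(\infty)\Gamma)\circ\theta_k$, and the mean of this bound tends to $0$ as $m\to\infty$. The ergodic theorem completes the proof.
\end{proof}

\section{Thresholds and Harvesting: The Role of Concavity}\label{s:threshold}

The path $X^*$ of Theorem \ref{t:main} was not given explicitly. We now find it when $g_t$ is concave, which we assume until the end of Theorem \ref{t:threshold}. By \eqref{e:D}, $D_{s,t}(y)$ is then nonincreasing in $y$. In particular $D_{s,t}(y)\le\ph_{s,t}(y)/y$, so by (A1) its supremum over a bounded time interval is integrable.

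We use the following standard result \cite{EK81}. Let a nonnegative adapted reward process on $[s,n]$ be c\`adl\`ag and quasi-left-continuous, with integrable supremum. Then there is a c\`adl\`ag supermartingale, its Snell envelope, whose value at each stopping time is the conditional value of the stopping problem started there. The first time at which the envelope equals the reward is optimal, and the two are equal at every optimal stopping time.

For a bounded stopping time $\rho$ put
$$
S_\rho(x)=\esssup\big\{\E[D_{\rho,\tau}(x)\mid\F_\rho]:\tau\ge\rho\text{ a bounded stopping time}\big\}\in[1,\infty].
$$
The following lemma makes \eqref{e:rule} precise.

\begin{lm}\label{l:B}
There is an optional process $B$ with values in $[0,\infty]$ such that
\begin{equation}\label{e:B}
B_\rho=\inf\{x\in\Q:x>0,\ S_\rho(x)=1\}
\end{equation}
almost surely for every bounded stopping time $\rho$. It is unique up to indistinguishability, and it is stationary.
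\end{lm}
\begin{proof}
For $y>0$ and an integer $n>s$, let $U^{s,y,n}$ be the Snell envelope of $D_{s,\cdot}(y)$ on $[s,n]$. Put $Q^{s,y,n}_t=U^{s,y,n}_t/D_{s,t}(y)$ for $t\le n$, and $Q^{s,y,n}_t=1$ for $t>n$. By the chain rule, for stopping times $s\le\rho\le n$,
$$
Q^{s,y,n}_\rho=\esssup_{\rho\le\tau\le n}\E\big[D_{\rho,\tau}(\ph_{s,\rho}(y))\mid\F_\rho\big].
$$
Hence $Q^{s,y,n}$ is nondecreasing in $n$. Moreover, almost surely for all $t\geq s\vee s'$,
\begin{equation}\label{e:mono}
\ph_{s,t}(y)\le\ph_{s',t}(y')\quad\Longrightarrow\quad Q^{s,y,n}_t\ge Q^{s',y',n}_t .
\end{equation}
This holds at rational $t$ because $D$ is monotone. It extends by right-continuity, since the order of two unharvested paths never changes. Define
$$
B_t=\inf\big\{\ph_{s,t}(y):s,y\in\Q,\ s\le t,\ y>0,\ Q^{s,y,n}_t=1\text{ for all }n\big\}.
$$
This is a countable infimum of optional processes. The points $\ph_{s,t}(y)$ are dense in $(0,\infty)$, because $\ph_{s,t}(y)\to ye^{N_t-N_{t-}}$ as $s\uparrow t$. Together with the monotonicity of $S_\rho$, this gives \eqref{e:B}. The optional section theorem gives uniqueness. Since \eqref{e:B} is covariant under the shifts, it also gives stationarity.
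\end{proof}

From now on, labels are based at $0$. Let $\sigma^n_y\le n$ be the first time $t\geq0$ at which $Q_t^{0,y,n}=1$. It is nonincreasing in $y$ and nondecreasing in $n$. Put $\sigma_y=\lim_n\sigma^n_y$. Let $\Lambda$ be the right-continuous regularization of
$$
t\mapsto\inf\{y\in\Q:y>0,\ \sigma_y\le t\},
$$
and define $\Lambda^n$ from $\sigma^n$ in the same way. For an $\F_0$-measurable stock $\xi$ consider the paths
$$
X^\xi_t=\ph_{0,t}(\xi\wedge\Lambda_t),\qquad X^{\xi,n}_t=\ph_{0,t}(\xi\wedge\Lambda^n_t).
$$
A monotone function has countably many jumps. So, for almost every $y$, their harvesting times are almost surely $\sigma_y$ and $\sigma^n_y$ on $\{y<\xi\}$. Note that $X^{\xi,n}_t=0$ for $t\ge n$.

\begin{lm}\label{l:push}~
\begin{enumerate}[(a)]
\item On $\{\sigma_y<\infty\}$ we have $Q^{0,y,n}_{\sigma_y}=1$ for all $n$.
\item $X^\xi$ is the largest path with $X_0\le\xi$ and $X_t\le B_t$ for all $t\ge0$.
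\item If $\E[\xi\Gamma]<\infty$, then $X^{\xi,n}$ maximizes $\E[Z[0,n]+X_n]$ over all strategies from $\xi$. Every maximizer has $\tau_y\ge\sigma^n_y$ almost surely on $\{y<\xi\}$, for almost every $y$.
\end{enumerate}
\end{lm}
\begin{proof}
Write $U=U^{0,y,n}$ and $D_t=D_{0,t}(y)$. For $m\ge n$ we have $U=D$ at time $\sigma^m_y\wedge n$. Optional sampling and quasi-left-continuity give
$$
\E U_{\sigma_y\wedge n}\le\lim_{m\to\infty}\E D_{\sigma^m_y\wedge n}=\E D_{\sigma_y\wedge n}.
$$
Since $U\ge D$, this proves (a).

If $y<\Lambda_t$ is rational, then $t<\sigma^n_y$ for some $n$, so $Q^{0,y,n}_t>1$. By \eqref{e:mono} we get $\ph_{0,t}(y)\le B_t$. Hence $X^\xi\le B$. Now let $X\le B$ be a path with label $Y$, and let $y$ be rational with $\sigma_y\le t$. By (a), $B_{\sigma_y}\le\ph_{0,\sigma_y}(y)$, so $Y_t\le Y_{\sigma_y}\le y$. As $Y$ is right-continuous, $Y\le\Lambda$. This proves (b).

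For (c), formula \eqref{e:layers} gives
$$
\E[Z[0,n]+X_n]=\int_0^\infty\E\big[D_{0,\tau_y\wedge n}(y)\one_{\{y<\xi\}}\big]\,dy .
$$
The time $\sigma^n_y$ maximizes the integrand, and it is the smallest maximizer on $\{y<\xi\}$.
\end{proof}

By (b), $X^\xi$ harvests only what is needed to stay below $B$. We call it the \emph{push at $B$}. For a constant threshold and white noise it is the usual local time push.

\begin{thm}\label{t:threshold}
Suppose Assumptions \ref{A:reg} and \ref{A:eco} hold and $g_t$ is concave. Then $B$ is strictly positive, and the push at $B$ is optimal from every $x>0$, almost surely and in mean. There is a strictly positive stationary path $\hat X$ with $\ell(\hat X)=\ell^*$ such that each $X^x$ coincides with $\hat X$ after a finite time.

If $g_t$ is strictly concave, then every optimal strategy satisfies, for each $\delta>0$,
\begin{equation}\label{e:turnpike}
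\lim_{t\to\infty}\frac1t\int_0^t\one_{\{|X_u-\hat X_u|>\delta\}}\,du=0\quad\text{almost surely.}
\end{equation}
\end{thm}
\begin{proof}
Let $X^*$ be any stationary path with $\ell(X^*)=\ell^*$. Let $\tau^*_y$ be its harvesting times and $\xi=X^*_0$.

\emph{Step 1: $X^*\ge X^\xi$.} Put $X'=X^{\xi,n}$. The path $X^*\vee X'$ agrees with $X^*$ at times $0$ and $n$. By \eqref{e:cycle}, its expected harvest on $(0,n]$ is at most that of $X^*$. Lemma \ref{l:lattice}(b) then gives
$$
\E Z^{X^*\wedge X'}(0,n]\ge\E Z^{X'}(0,n].
$$
The paths $X^*\wedge X'$ and $X'$ agree at times $0$ and $n$. So $X^*\wedge X'$ is also a maximizer in Lemma \ref{l:push}(c), and hence $\tau^*_y\ge\sigma^n_y$ for almost every $y<\xi$. Letting $n\to\infty$ gives $\tau^*_y\ge\sigma_y$, which is the claim.

\emph{Step 2: the push loses nothing.} Let $T$ be an integer. On $\{y<\xi,\ \sigma_y\le T\}$, Step 1 and Lemma \ref{l:push}(a) give
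$$
\E\big[D_{0,\tau^*_y}(y)\one_{\{\tau^*_y\le T\}}\mid\F_{\sigma_y}\big]\le U^{0,y,T}_{\sigma_y}=D_{0,\sigma_y}(y).
$$
On $\{y<\xi,\ \sigma_y>T\}$ we have $\tau^*_y>T$. Integrating in $y$, we obtain $\E Z^{X^\xi}[0,T]\ge T\ell^*$. Therefore
\begin{equation}\label{e:noloss}
\E\Pi^{X^\xi}(0,T]\ge T\ell^*-\E\xi .
\end{equation}

\emph{Step 3: the stationary push.} Let $X^{(s)}$ be the push at $B$ started at time $s$ from the stock $X^*_s$. By Step 1 and stationarity, $X^{(s)}\le X^*$. For $s'<s$, the path $X^{(s')}$ lies below $B$ and satisfies $X^{(s')}_s\le X^*_s$. By Lemma \ref{l:push}(b), $X^{(s')}\le X^{(s)}$ on $[s,\infty)$.

Let $\hat X\le B$ be the regularized limit as $s\to-\infty$. It is stationary because $X^{(s)}_{t+u}=X^{(s-u)}_t\circ\theta_u$. Lemma \ref{l:lattice}(c) gives
$$
\E\Pi^{X^\xi}(k,k+1]=\E\Pi^{X^{(-k)}}(0,1]\longrightarrow\ell(\hat X).
$$
Comparing with \eqref{e:noloss}, we find $\ell(\hat X)=\ell^*$. By Theorem \ref{t:main}(ii), $B\ge\hat X>0$.

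Now apply Step 1 to $\hat X$ and combine it with Lemma \ref{l:push}(b). This shows that $\hat X_t=\ph_{0,t}(\hat X_0\wedge\Lambda_t)$. The label of $\hat X$ tends to $0$, so $\Lambda_t\to0$. Once $\Lambda_t\le x\wedge\hat X_0$ we have $X^x_t=\hat X_t$. Hence $X^x$ is optimal, and also optimal in mean by Fatou's lemma.

\emph{Step 4: strict concavity.} Let $X$ be optimal and put
$$
\Phi_u(z)=g_u\Big(\frac{z+\hat X_u}2\Big)-\frac{g_u(z)+g_u(\hat X_u)}2\ge0 .
$$
By \eqref{e:model}, $(X+\hat X)/2$ is a path with harvest $(dZ^X+dZ^{\hat X})/2+\Phi_u(X_u)\,du$. Theorem \ref{t:main}(i) forces $t^{-1}\int_0^t\Phi_u(X_u)\,du\to0$. The process $\gamma_u=\inf\{\Phi_u(z):z\geq0,\ |z-\hat X_u|\ge\delta\}$ is stationary, and it is strictly positive by strict concavity. So for each $c>0$ the upper limit in \eqref{e:turnpike} is at most $\PP(\gamma_0\le c)$. Let $c\downarrow0$.
\end{proof}

We now show that concavity is needed. Fix a deterministic, time-independent $g\in C^1[0,\infty)$ such that $\mu(x)=g(x)/x$ is strictly decreasing and $\mu(x)\le C-ax^\gamma$ for some $C,a,\gamma>0$. By a \emph{L\'evy environment} we mean a two-sided L\'evy process $N$, with the filtration of its past increments, such that $\E|N_1|+\E e^{N_1}<\infty$ and $\lambda>0$. By Remark \ref{r:check} all our assumptions hold.

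\begin{thm}\label{t:converse}
The growth law $g$ is concave if and only if, in every L\'evy environment, the push at some constant threshold is optimal.
\end{thm}
\begin{proof}
In a L\'evy environment the strong Markov property shows that $S_\rho(x)$ is a constant which does not depend on $\rho$. If $g$ is concave, then $B$ is constant and Theorem \ref{t:threshold} applies.

Suppose $g$ is not concave. Then it lies strictly below its concave envelope at some $x_2>0$. Since $\mu(x)\to-\infty$, a line supporting the envelope at $x_2$ touches the graph of $g$ on both sides. Thus for some $c_0$ the function $g(x)+c_0x$ attains its maximum $M$ at points $x_1<x_2<x_3$, but not at $x_2$. If $M=0$, then $\mu(x_3)=-c_0$ and the function would be positive on $(0,x_3)$. So $M>0$, and hence $c_0>-\mu(x_3)>-\mu(x_2)$.

Take $c>c_0$ close to $c_0$, and put $G(x)=g(x)+cx$ and $m=\max_{[0,x_2]}G$. Then
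$$
G(x_2)<m<G(x_3),\qquad m=G(p)\ \text{ for some }p\in(0,x_2).
$$
Let $\kappa=-\mu(x_2)<c$. Let $N$ have drift $\kappa$ and jumps of size $j>0$ at a small rate $\nu$, where $\nu(e^j-1)=c-\kappa$. Then $\lambda=\mu(0)-\mu(x_2)+\nu j>0$. Between jumps the unharvested population moves monotonically towards $x_2$. For every strategy,
$$
\E Z_t=x-\E X_t+\int_0^t\E G(X_u)\,du ,
$$
and $\E X_t$ is bounded.

A threshold $b\le x_2$ gives $G(X_u)\le m$, so its mean yield is at most $m$. Next let $b\in(x_2,\infty]$. Choose $\eta>0$ and $m'<m$ with $G\le m'$ on $[x_2-\eta,x_2+\eta]$. For large $u$ we have $X_u\ge x_2-\eta$. We also have $X_u\le x_2+\eta$ unless there was a jump in the preceding
$$
t_\eta=\int_{x_2+\eta}^\infty\frac{dz}{z(\mu(x_2)-\mu(z))}<\infty
$$
units of time. So the mean yield is at most $m'+\nu t_\eta(\max G-m')$. For small $\nu$ this is below $m$, uniformly in $b$.

Finally choose $q\in(x_2,x_3)$ with $G>m$ on $[q,x_3]$, and take $\nu$ so small that $pe^j\ge x_3$. Bring the population to $p$ and hold it there, which is possible as $\mu(p)+\kappa>0$. After each jump cut it to $x_3$, let it decline to $q$, and then cut it back to $p$. From then on $G(X_u)\ge m$, and $G(X_u)\ge\min_{[q,x_3]}G>m$ during a positive fraction of the time. Hence $\ell^*>m$, and no constant threshold is optimal.
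\end{proof}

The better strategy in this proof uses two levels. After a boom it exploits a high stock which cannot be sustained, and then it skips the unproductive range below it.

\section{Finite Horizons and Discounting}\label{s:discount}

We next compare the long-run problem with
$$
J(T,x)=\sup_Z\E Z_T,\qquad V_r(x)=\sup_Z\E\int_{[0,\infty)}e^{-rt}\,dZ_t,\quad r>0 .
$$
Limits of the kind below go back to \cite{K83}. For diffusions, the discounted limit is proved in \cite{AH22,LLZ}, and the finite horizon limit is posed as a question in \cite{AH22}.

\begin{thm}\label{t:abel}
Suppose Assumptions \ref{A:reg} and \ref{A:eco} hold. For every $x>0$,
$$
\lim_{T\to\infty}\frac{J(T,x)}T=\lim_{r\downarrow0}rV_r(x)=\ell^* .
$$
If $g_t$ is concave, then in addition the following hold.
\begin{enumerate}[(i)]
\item $J(n,x)=\int_0^x\sup_{0\le\tau\le n}\E D_{0,\tau}(y)\,dy$, and $X^{x,n}$ attains this value.
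\item Let $B^r$ be defined as $B$, with $e^{-r(\tau-\rho)}D_{\rho,\tau}$ in place of $D_{\rho,\tau}$. The push at $B^r$ attains $V_r(x)$, and $B^r$ increases to $B$ as $r\downarrow0$.
\end{enumerate}
\end{thm}
\begin{proof}
The first limit follows from \eqref{e:upper}, Lemma \ref{l:reserve} and Theorem \ref{t:main}(ii). For the second, write the discounted harvest as $r\int_0^\infty e^{-rt}\E Z_t\,dt$. For every strategy $\E Z_t\le J(t,x)\sim\ell^*t$, and for an optimal one $\E Z_t\sim\ell^*t$. Claim (i) is Lemma \ref{l:push}(c), since the remaining stock can be taken at time $n$.

For (ii), the proofs of Lemmas \ref{l:B} and \ref{l:push} apply unchanged to the discounted rewards. We keep the notation $\sigma^n,\sigma$ for the resulting times. For a strategy with harvesting times $\tau=(\tau_y)$, let $F(\tau)$ be its expected discounted harvest, and let
$$
F_n(\tau)=\E\int_0^xe^{-r(\tau_y\wedge n)}D_{0,\tau_y\wedge n}(y)\,dy .
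$$
By \eqref{e:layers} and Lemma \ref{l:lattice}(a), $|F-F_n|\le\epsilon_n:=\sum_{k\ge n}e^{-rk}\E[\Kb\Gamma]$ for all strategies. Since $\sigma^n$ maximizes $F_n$, for $n\ge m$ we get
$$
F(\tau)\le F_n(\sigma^n)+\epsilon_n\le F_m(\sigma^n)+2\epsilon_n+\epsilon_m .
$$
As $n\to\infty$, $F_m(\sigma^n)\to F_m(\sigma)$ by the argument of Lemma \ref{l:lattice}(c). Letting $m\to\infty$ gives $F(\tau)\le F(\sigma)$. Finally, the discounted stopping values increase to $S_\rho(x)$ as $r\downarrow0$. Thus $B^r_\rho\uparrow B_\rho$ at each bounded stopping time, and the section theorem completes the proof.
\end{proof}

Since $B^r\le B$, discounting leads to a smaller population at all times, in every environment.

\section{Applications}\label{s:applications}

\subsection{Seasons, switching, catastrophes and prices}
Let $g_t(x)=-a_tx^{1+\gamma}$, where $\gamma>0$ and $a$ is stationary and bounded between positive constants. All density-independent growth is contained in $N$. By Remark \ref{r:check}, Theorems \ref{t:main}, \ref{t:threshold} and \ref{t:abel} apply whenever $N$ is as in Assumption \ref{A:reg} and
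\begin{equation}\label{e:moment}
\E N_1>0,\qquad \E\exp\Big(2\sup_{|t|\le1}|N_t|\Big)<\infty .
\end{equation}
This allows regime switching, coloured noise, Poisson catastrophes of bounded size, and seasons with a uniformly distributed phase, in any jointly ergodic combination. It also allows fractional Brownian motion with positive drift. Suppose the environment is driven by an observed Feller process $\mathcal E$, with $N$ a Markov additive process over it and $a_t=a(\mathcal E_t)$. Then the stopping value in \eqref{e:B} depends only on $x$ and $\mathcal E_\rho$, so $B_t=b(\mathcal E_t)$. For the Verhulst--Pearl diffusion, $B$ is constant and we recover the threshold of \cite{AH22}.

A continuous, adapted, stationary price $P$, bounded between positive constants, requires no new argument. The value $PX$ of the stock solves \eqref{e:model} with noise $N_t+\log(P_t/P_0)$, growth law $P_tg_t(\cdot/P_t)$ and harvest $P\,dZ$.

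\subsection{Structured populations}
Consider $n$ patches or stages with abundances $\mathbf X$, where without harvesting
$$
d\mathbf X_t=\big(L\mathbf X_t-(w\cdot\mathbf X_t)\mathbf X_t\big)\,dt+\operatorname{diag}(\mathbf X_t)\Sigma\,d\mathbf W_t .
$$
Here $L$ is irreducible with nonnegative off-diagonal entries, $\Sigma$ is nonsingular, and $w$ has positive entries. Suppose that harvesting is non-selective, so that it removes the same fraction of each class, and that the classes have positive prices $p$.

The composition $\pi_t=\mathbf X_t/(p\cdot\mathbf X_t)$ is unaffected by crowding and harvesting. It is an autonomous diffusion with a unique invariant law \cite{ERSS13}, and we take it to be stationary. By It\^o's formula, the value $X=p\cdot\mathbf X$ solves \eqref{e:model} with
$$
g_t(x)=-(w\cdot\pi_t)x^2,\qquad dN_t=\big(p\cdot L\pi_t-\tfrac12|\zeta_t|^2\big)\,dt+\zeta_t\cdot d\mathbf W_t ,
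$$
where $\zeta_t=\Sigma^{\top}\operatorname{diag}(p)\pi_t$. These coefficients are bounded, and $\lambda$ is the Lyapunov exponent of the linearized system. Hence a positive long-run yield is possible if and only if $\lambda>0$. In that case it is optimal to push the total value below a threshold $b(\pi_t)$ which depends only on the composition.

\subsection{Logistic growth with perfect forecasts}
Let $g_t(x)=-a_tx^2$ with $a$ as above, and let $N$ be continuous and satisfy \eqref{e:moment}. Take $\F_t=\F$ for all $t$, so that the manager knows the future. This includes deterministic seasonal environments. Put $A_t=\int_{-\infty}^ta_se^{N_s}\,ds$. Then
$$
K_t=\frac{e^{N_t}}{A_t},\qquad D_{0,t}(y)=\frac{e^{N_t}}{(1+y(A_t-A_0))^2},
$$
and \eqref{e:B} becomes
$$
B_t=\sup_{u>t}\frac{\big(e^{(N_u-N_t)/2}-1\big)^+}{e^{-N_t}(A_u-A_t)} .
$$

\begin{prop}\label{p:forecast}
Under perfect forecasts,
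\begin{equation}\label{e:forecast}
\ell^*=\E\Big[a_0\sup_{u\in\R}\frac{e^{N_u}}{(A_u+A_0)^2}\Big].
\end{equation}
If $a$ is constant and $N_t=\lambda t+\sigma W_t$, then
\begin{equation}\label{e:bessel}
\ell^*=\frac{\lambda\sigma^2}{4a}\,\E[M_d^2],\qquad d=2+\frac{4\lambda}{\sigma^2},
\end{equation}
where $M_d$ is the maximum of a standard Bessel bridge of dimension $d$.
\end{prop}
\begin{proof}
Write $\hat X_t=e^{N_t}/(A_t+C_t)$. The process $C$ is nondecreasing, and $e^{-N_t}C_t$ is stationary. We have $C_t\ge0$ since $\hat X\le K$, and $C_t>0$ since $\hat X$ has been harvested before time $t$.

Parametrize the layers by $c$, through the unharvested paths $e^{N_u}/(A_u+c)$. Taking layer $c$ at time $u$ yields $e^{N_u}(A_u+c)^{-2}\,dc$. This tends to $0$ as $|u|\to\infty$, because $e^{N_u}A_u^{-2}=K_u^2e^{-N_u}$ and $K_u=o(u)$ by (A1). The path $\hat X$ is the push at $B$ from each starting time $s$, so it takes each remaining layer at its best time after $s$. Letting $s\to-\infty$, we get
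$$
Z^{\hat X}(0,t]=\int_{C_0}^{C_t}m(c)\,dc,\qquad m(c)=\sup_{u\in\R}\frac{e^{N_u}}{(A_u+c)^2}.
$$
Put $\chi=\int_{A_0}^{C_0}m(c)\,dc$, which is finite. Since $m(c)\circ\theta_t=e^{N_t}m(ce^{N_t})$, we have
$$
Z^{\hat X}(0,t]=\int_0^t\big(a_0m(A_0)\big)\circ\theta_s\,ds+\chi\circ\theta_t-\chi .
$$
Dividing by $t$ and passing to the limit in probability gives \eqref{e:forecast}.

In the Brownian case let $h(y)=\sup_{u\ge0}D_{0,u}(y)$. We have $Z^{\hat X}(0,t]=\int_{Y_t}^{Y_0}h(y)\,dy$ with $Y_t=1/(A_0+C_t)$, and $t^{-1}\log C_t\to\lambda$ in probability. By monotonicity,
\begin{equation}\label{e:logscale}
\frac1l\int_{e^{-l}}^1h(y)\,dy\longrightarrow\frac{\ell^*}{\lambda}\quad\text{in probability as }l\to\infty .
\end{equation}
Let $\mathcal R^k$ be a squared Bessel process of dimension $d$ started at $k$. Lamperti's relation \cite[Chapter XI]{RY99} reads $e^{N_u}=\mathcal R^1\big(\frac{\sigma^2}4\int_0^ue^{N_s}ds\big)$. By scaling, $yh(y)$ has the law of
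$$
\frac{\sigma^2}{4a}\sup_{v\ge0}\frac{\mathcal R^k(v)}{(1+v)^2},\qquad k=\frac{4ay}{\sigma^2}.
$$
Doob's inequality on dyadic intervals shows that this supremum is in $L^2$. Under the monotone coupling it decreases, as $k\downarrow0$, to the supremum for $\mathcal R^0$. The latter has the law of $M_d^2$, since $(1-s)^2\mathcal R^0(s/(1-s))$ is a squared Bessel bridge. So the left side of \eqref{e:logscale} is bounded in $L^2$, and its mean tends to $\sigma^2\E[M_d^2]/(4a)$. This proves \eqref{e:bessel}.
\end{proof}

For example, $\lambda=\sigma^2/4$ gives $d=3$ and $\E[M_3^2]=\pi^2/6$ \cite{BPY01}. Then $\ell^*=\pi^2\sigma^4/(96a)\approx0.103\,\sigma^4/a$. Without forecasts, the formula of \cite{AH22} evaluates to about $0.064\,\sigma^4/a$. Perfect forecasts therefore raise the sustainable yield by about $60\%$ in this case.

\section{Discussion}\label{s:discussion}

Two conclusions of the white noise theory turn out to have different scope. The first is that maximizing the long-run yield protects the population. This holds in every environment and for every growth law satisfying our assumptions, and it holds for every optimal strategy. The second is that one should harvest down to a threshold. This holds in every such environment when the growth law is concave, and otherwise it can fail already for Poisson noise. In the concave case the threshold \eqref{e:rule} depends on what is known about the future environment, and not on the initial stock or on past catches.

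Several problems remain. Our noise is multiplicative, so the general volatility coefficients of \cite{AH22} are not covered, and for them the finite horizon question is not addressed here. We also assume that the stock is observed exactly. Finally, we treat structured populations only under non-selective harvesting. When interacting species are harvested separately, the admissible paths need not form a lattice, and stationary environments would require a different argument.

\begin{thebibliography}{HNUW19}
\bibitem[AE87]{AE87} V. I. Arkin and I. V. Evstigneev, \emph{Stochastic models of control and economic dynamics}, Academic Press, 1987.
\bibitem[AH22]{AH22} L. H. R. Alvarez E. and A. Hening, \emph{Optimal sustainable harvesting of populations in random environments}, Stochastic Process. Appl. \textbf{150} (2022); arXiv:1807.02464.
\bibitem[AS98]{AS98} L. H. R. Alvarez and L. A. Shepp, \emph{Optimal harvesting of stochastically fluctuating populations}, J. Math. Biol. \textbf{37} (1998).
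\bibitem[BaK97]{BaK97} F. M. Baldursson and I. Karatzas, \emph{Irreversible investment and industry equilibrium}, Finance Stoch. \textbf{1} (1997).
\bibitem[BE04]{BE04} P. Bank and N. El Karoui, \emph{A stochastic representation theorem with applications to optimization and obstacle problems}, Ann. Probab. \textbf{32} (2004).
\bibitem[BK98]{BK98} F. Boetius and M. Kohlmann, \emph{Connections between optimal stopping and singular stochastic control}, Stochastic Process. Appl. \textbf{77} (1998).
\bibitem[BPY01]{BPY01} P. Biane, J. Pitman, and M. Yor, \emph{Probability laws related to the Jacobi theta and Riemann zeta functions, and Brownian excursions}, Bull. Amer. Math. Soc. \textbf{38} (2001).
\bibitem[CCF25]{CCF25} A. Calvia, F. Cannerozzi, and G. Ferrari, \emph{Optimal policy characterization for a class of multi-dimensional ergodic singular stochastic control problems}, arXiv:2510.11158.
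\bibitem[CHS22]{CHS22} A. Cohen, A. Hening, and C. Sun, \emph{Optimal ergodic harvesting under ambiguity}, SIAM J. Control Optim. \textbf{60} (2022).
\bibitem[CL01]{CL01} L. A. Caffarelli and R. de la Llave, \emph{Planelike minimizers in periodic media}, Comm. Pure Appl. Math. \textbf{54} (2001).
\bibitem[CPS01]{CPS01} C. Costello, S. Polasky, and A. Solow, \emph{Renewable resource management with environmental prediction}, Canad. J. Econom. \textbf{34} (2001).
\bibitem[CS24]{CS24} A. Cohen and C. Sun, \emph{Existence of optimal stationary singular controls and mean field game equilibria}, arXiv:2404.07945.
\bibitem[DF20]{DF20} J. Dianetti and G. Ferrari, \emph{Nonzero-sum submodular monotone-follower games: existence and approximation of Nash equilibria}, SIAM J. Control Optim. \textbf{58} (2020).
\bibitem[DFT23]{DFT23} J. Dianetti, G. Ferrari, and I. Tzouanas, \emph{Ergodic mean-field games of singular control with regime-switching}, arXiv:2307.12012.
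\bibitem[EK81]{EK81} N. El Karoui, \emph{Les aspects probabilistes du contr\^ole stochastique}, Lecture Notes in Math. 876, Springer, 1981.
\bibitem[EMS26]{EMS26} E. Ekstr\"om, D. Mata, and H. Saarinen, \emph{Resource extraction from a stochastic population with harvesting quotas}, arXiv:2608.17778.
\bibitem[ERSS13]{ERSS13} S. N. Evans, P. L. Ralph, S. J. Schreiber, and A. Sen, \emph{Stochastic population growth in spatially heterogeneous environments}, J. Math. Biol. \textbf{66} (2013).
\bibitem[HNUW19]{HNUW19} A. Hening, D. H. Nguyen, S. C. Ungureanu, and T. K. Wong, \emph{Asymptotic harvesting of populations in random environments}, J. Math. Biol. \textbf{78} (2019).
\bibitem[HTU22]{HTU22} A. Hening, K. Q. Tran, and S. C. Ungureanu, \emph{The effects of random and seasonal environmental fluctuations on optimal harvesting and stocking}, J. Math. Biol. \textbf{84} (2022).
\bibitem[K83]{K83} I. Karatzas, \emph{A class of singular stochastic control problems}, Adv. in Appl. Probab. \textbf{15} (1983).
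\bibitem[KS84]{KS84} I. Karatzas and S. E. Shreve, \emph{Connections between optimal stopping and singular stochastic control I}, SIAM J. Control Optim. \textbf{22} (1984).
\bibitem[LLZ]{LLZ} G. Liang, Z. Liu, and M. Zervos, \emph{Singular stochastic control problems motivated by the optimal sustainable exploitation of an ecosystem}, arXiv:2008.05576.
\bibitem[L\O97]{LO97} E. M. Lungu and B. \O ksendal, \emph{Optimal harvesting from a population in a stochastic crowded environment}, Math. Biosci. \textbf{145} (1997).
\bibitem[P90]{P90} A. M. Parma, \emph{Optimal harvesting of fish populations with non-stationary stock-recruitment relationships}, Nat. Resour. Model. \textbf{4} (1990).
\bibitem[R79]{R79} W. J. Reed, \emph{Optimal escapement levels in stochastic and deterministic harvesting models}, J. Environ. Econom. Management \textbf{6} (1979).
\bibitem[RY99]{RY99} D. Revuz and M. Yor, \emph{Continuous martingales and Brownian motion}, 3rd ed., Springer, 1999.
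\bibitem[SSZ11]{SSZ11} Q. Song, R. H. Stockbridge, and C. Zhu, \emph{On optimal harvesting problems in random environments}, SIAM J. Control Optim. \textbf{49} (2011).
\bibitem[T78]{T78} D. M. Topkis, \emph{Minimizing a submodular function on a lattice}, Oper. Res. \textbf{26} (1978).
\end{thebibliography}

\end{document}
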